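# The spectral Poincaré–Birkhoff–Witt theorem by collapsing little cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín-Camarena, Brantner and Heuts proved that, in spectra, the commutative operad is the quotient of the associative operad by the spectral Lie operad. They deduced this from a relation between $\mathbb E_n$-operads. We give a short geometric proof of both results. The relation comes from a strictly commutative square of little cubes operads, and is proved with one open cover of a configuration space. The passage to the Lie operad uses classical Alexander duality. We need neither Dunn additivity, nor Goodwillie calculus, nor the Koszul self-duality of $\mathbb E_n$.

## 1. Introduction

All operads are nonunital. Write $\mathbb E_n$ for the little $n$-cubes operad in spectra, $\mathbf 1=\mathbb E_0$ for the trivial operad, $\iota$ for the standard inclusions, and $s$ for operadic suspension. The spectral Lie operad $\mathbb L$ of Salvatore and Ching [Ch] is the Koszul dual of $\mathbb E_\infty=\operatorname{colim}_n\mathbb E_n\simeq\mathbf{Com}$.

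A commutative square of operads
$$\begin{array}{ccc}\mathcal O&\to&\mathcal P\\ \downarrow&&\downarrow\\ \mathcal Q&\to&\mathcal R\end{array}$$
is a *composition square* if the induced bimodule map $\mathcal Q\circ_{\mathcal O}\mathcal P\to\mathcal R$ is an equivalence. We reprove the two main theorems of [ABH], numbered 1.2 and 1.6 there.

**Theorem 1.** *There is a composition square of operads in spectra*
$$\begin{array}{ccc}s\mathbb L&\to&\mathbf 1\\ \downarrow&&\downarrow\\ \mathbb E_1&\xrightarrow{\ \iota\ }&\mathbb E_\infty .\end{array}$$
*In particular, $\mathbb E_1\circ_{s\mathbb L}\mathbf 1\to\mathbb E_\infty$ is an equivalence of left $\mathbb E_1$-modules.*

**Theorem 2.** *For all $k,m,n\ge0$ there is a composition square of operads in spectra*
$$\begin{array}{ccc}\mathbb E_{k+m}&\xrightarrow{\ \iota\ }&\mathbb E_{k+m+n}\\ {\scriptstyle\beta}\downarrow&&\downarrow{\scriptstyle\beta}\\ s^k\mathbb E_m&\xrightarrow{\ \iota\ }&s^k\mathbb E_{m+n}.\end{array}$$

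### The known proof

The only earlier proof I know is that of [ABH]. It takes the square of Theorem 2 from Heuts and Land [HL]. They build a square of categories of algebras using Dunn additivity. They then lift it to operads by proving, with Goodwillie calculus and nilpotence of Euler classes, that the functor from operads to monads is fully faithful on the operads concerned. In [ABH] the composition property is checked on algebras and transferred back to operads by taking Goodwillie derivatives.

Theorem 1 is then obtained by a limiting argument, which needs $\lim_k s^{-k}\mathbb E_k\simeq\mathbb L$. For this, [ABH] invokes the Ching–Salvatore theorem [CS] that $\mathbb E_k$ is Koszul self-dual. It also uses that the Heuts–Land map $\beta$ is Koszul dual to $\iota$, a statement whose proof the arXiv version defers to forthcoming work.

### What is new

We replace all of these inputs with three direct arguments.

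1. The map $\beta$ is the quotient of the little cubes operad by an explicit ideal, so the square commutes strictly (§3).
2. Theorem 2 reduces to the case $k=1$, $m=0$. There the bar construction is computed by an open cover of a configuration space (§4).
3. The equivalence $\lim_k s^{-k}\mathbb E_k\simeq\mathbb L$ comes from the pinch maps of spheres and Alexander duality (§5). The Koszul dual of $\mathbb E_k$ is never considered for finite $k$.

An appendix, which the proofs do not use, checks that our $\beta$ is the map used in [ABH].

### Credit

The formula for $\beta$ goes back to May [May, §5]; see also [AK] and [CS]. Proposition 4 is an operadic form of Segal's delooping of configuration spaces [Se]. The modules and the duality in §5 come from the work of Arone [Ar] and Ahearn–Kuhn [AK] on mapping spaces. Malin [Mal] also uses collapse maps to map into coendomorphism operads. The statement of Proposition 5 is due to [CS]. The idea of pasting squares and passing to a limit is from [ABH]. We prove everything we use from this list.

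## 2. Conventions and standard facts

The composition product is
$$(M\circ N)(T)=\bigoplus_{\pi}M(\pi)\otimes\bigotimes_{b\in\pi}N(b),$$
where $\pi$ runs over the partitions of the nonempty finite set $T$. The same formula applies in spaces and in pointed spaces, and $\Sigma^\infty$ preserves it. All pointed spaces below are well pointed, and $X/\emptyset=X_+$.

The relative product $\mathcal Q\circ_{\mathcal O}\mathcal P$ is the homotopy colimit of the simplicial object $\mathcal Q\circ\mathcal O^{\circ\bullet}\circ\mathcal P$. Equivalences of operads and modules are detected on the underlying spectra in each arity.

The coendomorphism operad of an object $X$ has terms $\operatorname{coEnd}(X)(r)=\operatorname{map}(X,X^{\otimes r})$. An $\mathcal O$-coalgebra structure on $X$ is an operad map $\mathcal O\to\operatorname{coEnd}(X)$. Colimits of coalgebras are formed on underlying objects.

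The suspension $s$ is the aritywise tensor product with $\operatorname{End}(\mathbb S^{-1})\simeq\operatorname{coEnd}(\mathbb S^1)$. It is a monoidal autoequivalence for $\circ$, so it preserves limits and composition squares. The functor $\Sigma$ identifies $\mathcal O$-coalgebras with $s\mathcal O$-coalgebras.

**The Lie operad.** Let $\mathrm{Surj}$ be the category of finite sets and surjections. Right $\mathbf{Com}$-modules form the $\infty$-category $\mathcal M=\operatorname{Fun}(\mathrm{Surj}^{op},\mathrm{Sp})$, with tensor product
$$(M\otimes N)(T)=\bigoplus_{T=T_1\sqcup T_2}M(T_1)\otimes N(T_2).$$
The module $\mathbf 1$ is $\mathbb S$ on singletons and $0$ elsewhere. We use the Koszul dual in the form
$$\mathbb L=\operatorname{coEnd}_{\mathcal M}(\mathbf 1).$$
This is one of the standard definitions [Mal, §7]. For every reduced operad $\mathcal O$ with finite terms, the coendomorphism operad of the right $\mathcal O$-module $\mathbf 1$ agrees with the dual of the cooperad $\operatorname{Bar}(\mathcal O)$; see [BB, Introduction] and [Es]. The reason is formal: the adjunction between $-\circ_{\mathcal O}\mathbf 1$ and the trivial module functor has comonad $-\circ\operatorname{Bar}(\mathcal O)$.

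We use two classical theorems of topology.

**Open covers** [HA, Theorem A.3.1]. Let $\lambda\mapsto U_\lambda$ be a diagram of open subsets of a space $U$, indexed by a poset. Suppose that for each $x\in U$ the poset $\{\lambda:x\in U_\lambda\}$ is contractible. Then $\operatorname{hocolim}U_\lambda\to U$ is a weak equivalence.

**Alexander duality** [Sp, §6.2]. Let $A\subset B\subset\mathbb R^N$ be compact polyhedra. The map of pairs
$$(\mathbb R^N\setminus A,\ \mathbb R^N\setminus B)\times(B,A)\to(\mathbb R^N,\mathbb R^N\setminus0),\qquad(x,y)\mapsto y-x,$$
induces a duality pairing on homotopy cofibres. Here $X\wedge Y\to S^N$ is a *duality pairing* if its adjoint $\Sigma^\infty X\to\operatorname{map}(\Sigma^\infty Y,\mathbb S^N)$ is an equivalence.

## 3. Boxes and the square

Let $I=[0,1]$, and let $J$ be the convex space of increasing affine embeddings $I\to I$. A *box* is an element $a\in J^N$, viewed as an embedding $I^N\to I^N$. Write $\mathring a=a((0,1)^N)$. We regard $a^{-1}(y)$ as a point of $S^N=I^N/\partial I^N$, equal to the basepoint if $y\notin\mathring a$.

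For a compact polyhedron $A\subset I^N$, put
$$W(A)=\{a\in J^N:\mathring a\cap A=\emptyset\}.$$
These are closed semialgebraic subsets of $J^N$. They are therefore Euclidean neighbourhood retracts, and inclusions between them are cofibrations.

**Lemma 3.**

(a) *Taking centres is a homotopy equivalence $W(A)\to(0,1)^N\setminus A$.*

(b) *If $A\subset B\subset I^N$ are compact polyhedra with $B\cap\partial I^N\subset A$, then*
$$W(A)/W(B)\wedge B/A\to S^N,\qquad(a,y)\mapsto a^{-1}(y),$$
*is a duality pairing.*

*Proof.* Describe a box by its centre $x$ and its half-widths $h_1,\dots,h_N$.

(a) Let $\epsilon(x)$ be the distance from $x$ to $A\cup\partial I^N$ in the maximum norm. Setting every $h_i=\epsilon(x)$ gives a section of the centre map. To deform $W(A)$ onto this section, shrink each $h_i$ to $\min(h_i,\epsilon(x))$ and then expand it to $\epsilon(x)$.

(b) Identify $S^N$ with the homotopy cofibre of $\mathbb R^N\setminus0\to\mathbb R^N$. The pairing is then induced by $(a,y)\mapsto((y_i-x_i)/h_i)_i$. Deforming the denominators to $1$ gives a homotopy of maps of pairs to $y-x$. By (a) and excision, the centre map
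$$(W(A),W(B))\to(\mathbb R^N\setminus A,\ \mathbb R^N\setminus B)$$
is an equivalence on homotopy cofibres. Now apply Alexander duality. ∎

The little cubes space $C_n(r)$ consists of the $r$-tuples of boxes in $I^n$ with disjoint interiors. Equivalently, $C_n(r)=W(\Delta)$, where $\Delta\subset(I^n)^r$ is the fat diagonal. We have $\mathbb E_n=\Sigma^\infty_+C_n$. The inclusion $\iota$ multiplies each cube by $I$ in a new *last* coordinate.

**A model for suspension.** The spaces $J^r$ of possibly overlapping intervals form an operad under composition of embeddings. Put
$$Z(r)=\{a\in J^r:\mathring a_1\cap\dots\cap\mathring a_r=\emptyset\}.$$
This is an ideal: if the intervals of a composite have a common interior point, so do the intervals of each factor. Hence $\mathcal S(r)=J^r/Z(r)$ is an operad in pointed spaces. It coacts on $S^1$ by
$$\mathcal S(r)\wedge S^1\to S^r,\qquad(a,t)\mapsto(a_1^{-1}t,\dots,a_r^{-1}t).$$
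This is the pairing of Lemma 3(b), with $B$ the diagonal segment in $I^r$ and $A$ its two endpoints. So $\Sigma^\infty\mathcal S\to\operatorname{coEnd}(\mathbb S^1)$ is an equivalence of operads, and the aritywise smash product $\mathcal S\wedge C_{n+}$ is a model for $s\mathbb E_n$.

**The map $\beta$.** Write an element of $C_{1+n}(r)$ as $(a,c)$, where $a\in J^r$ records the *first* coordinate of each cube and $c$ records the others. Put
$$Z_n(r)=\{(a,c)\in C_{1+n}(r):a\in Z(r)\}.$$
If the intervals $a_i$ have a common interior point, then the cubes $c_i$ must have disjoint interiors. So $C_{1+n}(r)$ is the union of the closed subsets $Z_n(r)$ and $J^r\times C_n(r)$, which meet in $Z(r)\times C_n(r)$. We define $\beta$ to be the quotient map
$$\beta\colon C_{1+n}(r)_+\longrightarrow C_{1+n}(r)/Z_n(r)\;\cong\;\mathcal S(r)\wedge C_n(r)_+ .\tag{1}$$
It is a map of operads, because cubes are composed coordinatewise. It commutes strictly with $\iota$, which does not affect $a$.

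Applying $\Sigma^\infty$ gives the square of Theorem 2 for $k=1$. The square for general $k$ is the vertical composite of $k$ such squares, suitably suspended.

## 4. Proof of Theorem 2

**Proposition 4.** *The map $s\mathbb E_0\circ_{\mathbb E_1}\mathbb E_{1+n}\to s\mathbb E_n$ is an equivalence.*

*Proof.* Fix an arity $r$, and consider the simplicial space
$$Y_q=(C_1\circ C_1^{\circ q}\circ C_{1+n})(r).$$
Let $Y'_q\subset Y_q$ be the union of the components in which the outermost operation has arity at least $2$.

The operad $\mathcal S\wedge C_{0+}$ is obtained from $C_{1+}$ by collapsing all arities $\ge2$. So the source of our map is modelled by $|Y_\bullet|/|Y'_\bullet|$. By (1), the map itself is induced by composition of cubes,
$$(|Y_\bullet|,|Y'_\bullet|)\to(C_{1+n}(r),Z_n(r)).$$
The map $|Y_\bullet|\to C_{1+n}(r)$ is an equivalence, by the extra degeneracy. It remains to show that $|Y'_\bullet|\to Z_n(r)$ is an equivalence.

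*An open cover.* Let $F(T)$ be the space of injections $T\to(0,1)^{1+n}$. Let $U\subset F(\{1,\dots,r\})$ consist of the configurations whose first coordinates are not all equal. By Lemma 3(a), taking centres is an equivalence $Z_n(r)\to U$.

Let $\Lambda$ be the poset of ordered partitions of $\{1,\dots,r\}$ into at least two blocks. Here $\lambda\le\mu$ means that $\lambda$ is obtained from $\mu$ by merging consecutive blocks. Let $U_\lambda\subset U$ be the open set where points in earlier blocks have strictly smaller first coordinates than points in later blocks.

For $x\in U$, the poset $\{\lambda:x\in U_\lambda\}$ has a greatest element, namely the partition by the value of the first coordinate. The theorem on open covers therefore gives
$$\Big|\,[q]\mapsto\coprod_{\lambda_0\le\dots\le\lambda_q}U_{\lambda_q}\Big|\xrightarrow{\ \simeq\ }U.\tag{2}$$

*Comparison with $Y'_\bullet$.* The components of $C_1(j)$ are convex and are indexed by the linear orders on $j$ letters. Hence
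$$Y'_q=\coprod_{\lambda_0\le\dots\le\lambda_q}K_{\lambda_0,\dots,\lambda_q}\times\prod_{b\in\lambda_q}C_{1+n}(b),$$
where each $K_{\lambda_0,\dots,\lambda_q}$ is convex and the face map $d_i$ deletes $\lambda_i$. Composing the cubes and taking centres defines a simplicial map over $U$ from $Y'_\bullet$ to the simplicial space in (2).

We claim that this map is an equivalence on each summand. Consider
$$K_{\lambda_0,\dots,\lambda_q}\times\prod_{b\in\lambda_q}C_{1+n}(b)\longrightarrow U_{\lambda_q}\longrightarrow\prod_{b\in\lambda_q}F(b).$$
The composite takes the centres in each block and rescales their first coordinates by an element of $J$. Since $J$ is convex, we can deform these rescalings to the identity. So the composite is an equivalence by Lemma 3(a). The second map is also an equivalence: identify the first coordinate interval with $\mathbb R$, and translate the blocks to the right until all gaps between consecutive blocks are at least $1$. This proves the claim.

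Thus the composite $|Y'_\bullet|\to Z_n(r)\to U$ is an equivalence, and so is its first map. ∎

*Proof of Theorem 2.* The case $k=0$ is trivial. For $k=1$, consider
$$(s\mathbb E_0\circ_{\mathbb E_1}\mathbb E_{1+m})\circ_{\mathbb E_{1+m}}\mathbb E_{1+m+n}\longrightarrow s\mathbb E_m\circ_{\mathbb E_{1+m}}\mathbb E_{1+m+n}\longrightarrow s\mathbb E_{m+n}.$$
The source is $s\mathbb E_0\circ_{\mathbb E_1}\mathbb E_{1+m+n}$. By Proposition 4, the first map and the composite are equivalences. Hence so is the second map.

Composition squares are closed under suspension. They are also closed under vertical composition, since $\mathcal Q'\circ_{\mathcal O}\mathcal P\simeq\mathcal Q'\circ_{\mathcal Q}(\mathcal Q\circ_{\mathcal O}\mathcal P)$. This gives the theorem for all $k$. ∎

Relative composition products commute with filtered colimits, so Theorem 2 also holds for $n=\infty$.

## 5. The Lie operad as a limit

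Put $\mathcal O_k=s^{-k}\mathbb E_k$. The desuspensions of $\beta$ are maps $\mathcal O_{k+1}\to\mathcal O_k$. Let $\mathcal O_\infty$ be the limit of this tower, which is computed aritywise.

**Proposition 5.** *There is an equivalence of operads $\mathcal O_\infty\simeq\mathbb L$, and each $\mathbb L(r)$ is a finite spectrum.*

*Proof.* We construct an $\mathcal O_\infty$-coalgebra structure on $\mathbf 1\in\mathcal M$, and then check that the resulting map $\mathcal O_\infty\to\mathbb L$ is an equivalence.

*Step 1: the map.* For $k\geq 1$, define a functor $M_k$ from $\mathrm{Surj}^{op}$ to pointed spaces by
$$M_k(T)=(S^k)^{\wedge T}\quad(T\ne\emptyset),\qquad M_k(\emptyset)=*.$$
Surjections act by diagonals. Away from the basepoint, a point of $M_k(T)$ is a function $y\colon T\to(0,1)^k$. Likewise, a point of $M_k^{\otimes r}(T)$ is a function from $T$ to $r$ disjoint copies of $(0,1)^k$ that meets every copy.

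View $c\in C_k(r)$ as an embedding of these $r$ copies in $(0,1)^k$. Define
$$C_k(r)_+\wedge M_k\to M_k^{\otimes r},\qquad(c,y)\mapsto\begin{cases}c^{-1}\circ y&\text{if $y$ lands in $\bigcup_i\mathring c_i$ and meets every $\mathring c_i$,}\\ *&\text{otherwise.}\end{cases}$$
This map is continuous, since each of its components is a collapse map. It is natural in $T$, since precomposing with a surjection does not change the image of $y$. It is compatible with permutation and composition of cubes. So $M_k$ is a $C_k$-coalgebra.

It follows that $S^1\wedge M_k$ is a coalgebra over $\mathcal S\wedge C_{k+}$, and hence over $C_{1+k}$ via $\beta$. We claim that
$$\delta\colon S^1\wedge M_k\to M_{1+k},\qquad(t,y)\mapsto\big(j\mapsto(t,y_j)\big),$$
is a map of $C_{1+k}$-coalgebras.

Indeed, let $(a,c)\in C_{1+k}(r)$. Whether we coact before or after applying $\delta$, we get the basepoint unless $t$ lies in every $\mathring a_i$, and $y$ lands in $\bigcup_i\mathring c_i$ and meets every $\mathring c_i$. If these conditions hold, both results send an element $j$ with $y_j\in\mathring c_i$ to the point $(a_i^{-1}t,c_i^{-1}y_j)$ of the $i$th copy. This proves the claim.

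Thus $X_k=\Sigma^{-k}\Sigma^\infty M_k$ is an $\mathcal O_k$-coalgebra in $\mathcal M$, and $\delta$ gives a map of $\mathcal O_{k+1}$-coalgebras $X_k\to X_{k+1}$. So $\operatorname{colim}_kX_k$ is an $\mathcal O_\infty$-coalgebra.

For nonempty $T$ we have $X_k(T)\simeq\mathbb S^{k(|T|-1)}$. This sequence is constant if $|T|=1$, and its connectivity tends to infinity otherwise. Hence $\operatorname{colim}_kX_k\simeq\mathbf 1$, and the map $X_k\to\mathbf 1$ is the projection to arity one. We obtain a map of operads
$$\phi\colon\mathcal O_\infty\to\operatorname{coEnd}_{\mathcal M}(\mathbf 1)=\mathbb L.$$
We have $\mathbb L(r)=\lim_k\operatorname{map}(X_k,\mathbf 1^{\otimes r})$. By construction, $\phi$ is given in arity $r$ by the limit of the maps
$$\phi_k\colon\mathcal O_k(r)\to\operatorname{map}(X_k,X_k^{\otimes r})\to\operatorname{map}(X_k,\mathbf 1^{\otimes r}).$$
It suffices to show that each $\phi_k$ is an equivalence.

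*Step 2: maps into $\mathbf 1^{\otimes r}$.* For $M\in\mathcal M$, put
$$Q_rM=\operatorname{cofib}\big(\operatorname{colim}_\pi M(\pi)\to M(r)\big),$$
where $\pi$ runs over the finite poset of proper quotients of $\{1,\dots,r\}$. The module $\mathbf 1^{\otimes r}$ is concentrated in arity $r$, and $Q_r(\mathbf 1^{\otimes r})=\bigoplus_{\Sigma_r}\mathbb S$. Applying $Q_r$ and projecting to the summand of the identity gives a natural map
$$\operatorname{map}(M,\mathbf 1^{\otimes r})\to\operatorname{map}(Q_rM,\mathbb S).\tag{3}$$

This map is an equivalence. Both sides send colimits to limits, so it is enough to check this for $M=\Sigma^\infty_+\mathrm{Surj}(-,T)$. Given a surjection $f\colon\{1,\dots,r\}\to T$, consider the poset of proper quotients through which $f$ factors. It is empty if $f$ is bijective, and has a coarsest element otherwise. So $Q_rM$ is a sum of copies of $\mathbb S$ indexed by the bijections $f$, and (3) is an equivalence by the Yoneda lemma.

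In particular, $\mathbb L(r)$ is the dual of the finite spectrum $Q_r\mathbf 1$, so it is finite.

*Step 3: duality.* The spaces $M_k(\pi)\subset M_k(r)=S^{kr}$ are the partial diagonals. They form a family of subcomplexes closed under intersection, so their homotopy colimit is their union. Therefore
$$Q_r\Sigma^\infty M_k\simeq\Sigma^\infty\big(I^{kr}/(\partial I^{kr}\cup\Delta)\big).$$
Under (3), the $k(r-1)$-fold suspension of $\phi_k$ is adjoint to
$$C_k(r)_+\wedge I^{kr}/(\partial I^{kr}\cup\Delta)\to S^{kr},\qquad(c,y)\mapsto(c_1^{-1}y_1,\dots,c_r^{-1}y_r).$$
This is the pairing of Lemma 3(b) for $B=I^{kr}$ and $A=\partial I^{kr}\cup\Delta$, since $W(A)=C_k(r)$ and $W(B)=\emptyset$. So $\phi_k$ is an equivalence. ∎

## 6. Proof of Theorem 1

Put $\mathcal P_k=s^{-k}\mathbb E_\infty$. Take $m=1$ and $n=\infty$ in Theorem 2, and desuspend $k$ times. This gives a tower of composition squares with constant bottom row:
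$$\begin{array}{ccc}s\mathcal O_{k+1}&\to&\mathcal P_k\\ \downarrow&&\downarrow\\ \mathbb E_1&\xrightarrow{\ \iota\ }&\mathbb E_\infty .\end{array}$$

By Proposition 5, the upper left corner has limit $s\mathbb L$. In the upper right corner, $\mathcal P_k(r)\simeq\mathbb S^{-k(r-1)}$. For $r\ge2$ the maps $\mathcal P_{k+1}(r)\to\mathcal P_k(r)$ are null for degree reasons, so $\lim_k\mathcal P_k\simeq\mathbf 1$. The limit of the tower is therefore a square of the required form.

Its induced map factors as
$$\mathbb E_1\circ_{s\mathbb L}\mathbf 1\longrightarrow\lim_k\big(\mathbb E_1\circ_{s\mathcal O_{k+1}}\mathcal P_k\big)\xrightarrow{\ \simeq\ }\mathbb E_\infty .$$
It remains to see that the first arrow is an equivalence.

Fix an arity $r$ and filter the bar constructions by skeleta. All the operads are $\mathbb S$ in arity one. So the $q$th layer is the $q$-fold suspension of a finite sum, indexed by the strict chains $\pi_0<\dots<\pi_q$ of partitions of $\{1,\dots,r\}$. In particular, the layers vanish for $q\ge r$. Each summand is a finite tensor product of terms of the three operads. These terms, and their limits over $k$, are finite spectra.

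It is therefore enough to know that limits commute with tensor products for such towers. Let $(V_k)$ and $(V'_k)$ be towers of finite spectra with finite limits $V$ and $V'$. Tensoring with a finite spectrum preserves limits, so
$$\lim_k(V_k\otimes V'_k)\simeq\lim_k\lim_l(V_k\otimes V'_l)\simeq\lim_k(V_k\otimes V')\simeq V\otimes V'.$$
The case of more factors follows by induction. ∎

## Appendix. The map $\beta$ induces the bar construction

The proofs above are complete without this appendix. Its purpose is to match our $\beta$ with the map in [ABH] and [HL], so here we use the results on which their definition rests.

For an $\mathbb E_{1+n}$-algebra $A$, let $A^+=\mathbb S\oplus A$. By Dunn additivity, $A^+$ is an $\mathbb E_1$-algebra in augmented $\mathbb E_n$-algebras, with $\mathbb E_1$ acting through the first coordinate. Define the $\mathbb E_n$-algebra $\operatorname{Bar}A$ by $(\operatorname{Bar}A)^+=|(A^+)^{\otimes\bullet}|$. If $A$ is free on $X$, then $\operatorname{Bar}A$ is free on $\Sigma X$ [HA, Corollary 5.2.2.13].

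The functor $\operatorname{Bar}$, together with this identification, determines a map of monads. Heuts and Land define $\beta$ as the unique operad map inducing it [HL, Theorems 3.8 and 3.11]. So the following statement identifies the two definitions.

**Proposition 6.** *For the map $\beta$ of (1), the functor $\Phi=\Sigma\beta_!\colon\mathrm{Alg}_{\mathbb E_{1+n}}\to\mathrm{Alg}_{\mathbb E_n}$ is equivalent to $\operatorname{Bar}$, compatibly with the identifications on free algebras.*

*Proof.* The right adjoint $\Psi$ of $\Phi$ sends $B$ to $\Omega B$. By (1), the operations are
$$\big((a,c)(f_1,\dots,f_r)\big)(t)=c\big(f_1(a_1^{-1}t),\dots,f_r(a_r^{-1}t)\big),$$
where the right side is zero unless $t\in\bigcap_i\mathring a_i$. Thus $C_n$ acts pointwise, and an element $a\in C_1(p)$ acts on $(\Omega B)^+$ by the composite of $C_n$-algebra maps
$$((\Omega B)^+)^{\otimes p}\to((\Omega B)^{\times p})^+\to(\Omega B)^+ .$$
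The first map kills the tensors of length at least two. The second concatenates loops along $a$.

In other words, $(\Psi B)^+$ is the image of the loop group $\Omega B$ under the lax monoidal functor
$$(-)^+\colon(\mathrm{Alg}_{\mathbb E_n},\times)\to(\mathrm{Alg}^{\mathrm{aug}}_{\mathbb E_n},\otimes).$$
This gives natural maps of $\mathbb E_n$-algebras
$$\operatorname{Bar}\Psi B\to|(\Omega B)^{\times\bullet}|\to B.$$
On the $1$-skeleton of the underlying spectrum, their composite is the evaluation map $\Sigma\Omega B\to B$. Using the unit of the adjunction, we obtain a natural map
$$\theta\colon\operatorname{Bar}A\to\operatorname{Bar}\Psi\Phi A\to\Phi A.$$
If $A$ is free on $X$, then both ends are free on $\Sigma X$, and $\theta$ is the identity on generators. Both functors preserve geometric realizations, and every algebra is a realization of free algebras. So $\theta$ is an equivalence. ∎
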